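\documentclass[prl,showpacs,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sech}{\mathrm{sech}}
\begin{document}
\title{Near-complete conversion of a Bose-Einstein condensate into molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\hyphenation{Fesh-bach}
\begin{abstract}
A scheme is proposed that turns an atomic Bose-Einstein condensate into a molecular one with an efficiency that tends to unity at low density, even though the molecules collide inelastically. Molecules are associated in small portions and moved to a storage level from which they cannot dissociate. For the multimode quantum master equation on a spatial grid, the missing fraction is proved to be at most of order $(n\ell^3)^{1/5}$, up to a logarithm, for any system size. Here $n$ is the density and $\ell$ is a length set by the collision coefficients. A speed limit shows that the exponent $1/5$ is optimal in a broad class of sequences. The pulse that is optimal in mean-field theory reaches only $1/7$ in the Bogoliubov approximation.
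\end{abstract}
\pacs{03.75.Nt, 34.50.-s, 03.65.Yz}
\maketitle

Feshbach resonances have been used to make molecules from an atomic Bose-Einstein condensate (BEC) since 2003 \cite{duerr,herbig}. D\"urr {\it et al.}\ \cite{duerr} recovered about 7\% of a $^{87}$Rb cloud as molecules, while about 63\% went missing. They left open whether a lower density should help, because a dilute cloud needs a slower field ramp, which gives inelastic collisions more time. Later experiments exceeded 30\% \cite{mark} and observed a molecular BEC and coherent reactions in Cs \cite{zhang}. Isolated atom pairs in an optical lattice can be converted almost perfectly \cite{thalhammer}, but the product is not a condensate. Complete conversion of a bulk BEC remains an open problem. Calculations for linear ramps that include both collisions and quantum fluctuations peak at about 80\% for Na and 60\% for Cs, and they decrease again at lower density \cite{yurovsky}. Near-complete conversion has been predicted in mean-field models \cite{mackie,zhu} and in a lossless model with one molecular mode \cite{malla}. Here we present a one-way conversion scheme and prove that its efficiency tends to unity in the dilute limit. The proof includes elastic and inelastic collisions and treats the quantum fluctuations of both species to all orders, in an arbitrarily large volume.

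Two effects compete in any conversion sequence. If the duration $T$ is long, collisions remove a fraction of order $KnT$, where $K$ is a rate coefficient and $n$ the initial density. If $T$ is short, molecules dissociate into noncondensate atom pairs with energies up to about $\hbar/T$ \cite{goral,javanainen}. The number of modes per atom that are open to this process is of order $1/(nr^3)$, with
\begin{equation}
r=\sqrt{\hbar T/m}
\end{equation}
and $m$ the atomic mass. The growing molecular BEC amplifies the noise in these modes by about the same factor by which it depletes the atomic BEC. The scheme described here removes this amplification.

We represent the gas on a periodic cubic grid of spacing $d$, which is a standard way to define contact interactions \cite{mora}. Each site $x$ carries Bose operators $\psi_x$ for atoms and $\phi_x$ for stored molecules. The initial atom number per site is $\nu=nd^3$. In operator expressions, $d$ is the unit of length and energies are divided by $\hbar$. The state obeys
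\begin{equation}
\dot\rho=-i[H,\rho]+\sum_A\Big(A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\}\Big).
\label{master}
\end{equation}
Each bond $xy$ contributes the kinetic energy $J(\psi_x-\psi_y)^\dagger(\psi_x-\psi_y)$ to $H$, where $J=\hbar/(2md^2)$, and the same term for $\phi$ with $J/2$. Each site contributes
\begin{equation}
\tfrac12U_{aa}\psi^{\dagger2}\psi^2+U_{am}\psi^\dagger\phi^\dagger\phi\psi+\tfrac12U_{mm}\phi^{\dagger2}\phi^2,
\end{equation}
with elastic couplings of either sign. Inelastic collisions are described by the jump operators $A=\sqrt{K_{am}}\,\psi\phi$ and $A=\sqrt{K_{mm}/2}\,\phi^2$ on each site, with $K_{am},K_{mm}>0$.

For an on-site operator $X$, $\av{X}$ denotes the expectation value averaged over sites, and $\|X\|=\av{X^\dagger X}^{1/2}$. The efficiency is defined at time $T$ as
\begin{equation}
\eta=2|\av{\phi}|^2/\nu .
\end{equation}
It counts only condensed molecules: at least a fraction $\eta$ of the atoms ends up in the zero-momentum molecular mode.

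The conversion uses a second molecular level with field $\zeta$, for example the bound state that causes the Feshbach resonance. A cycle of duration $\delta t$ has three steps. First, a short association pulse applies $\exp[\sqrt{\kappa\,\delta t}\,(\zeta^\dagger\psi^2-{\rm h.c.})]$ to the empty level. Next, a bound-bound transition applies $\exp[\sqrt{\gamma\,\delta t}\,(\phi^\dagger\zeta-{\rm h.c.})]$. In $^{87}$Rb, such transitions can be driven by radio frequency at avoided crossings like the one found in Ref.~\cite{duerr}, see Ref.~\cite{lang}. Finally, any molecules left in $\zeta$ are removed with resonant light.

To lowest order in $\delta t$, removal of one molecule acts on the state as $\sqrt{\delta t}\,L$. Removal of none acts as $1-\delta t\,(\frac{\kappa}{2}\psi^{\dagger2}\psi^2+\frac{\gamma}{2}\phi^\dagger\phi-g\phi^\dagger\psi^2)$, which equals $1-\delta t\,(\frac12L^\dagger L+iH_c)$. Here $g=\sqrt{\kappa\gamma}$ and
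\begin{equation}
L=\sqrt\kappa\,\psi^2-\sqrt\gamma\,\phi,\qquad
H_c=\frac{ig}{2}(\phi^\dagger\psi^2-\psi^{\dagger2}\phi).
\label{cascade}
\end{equation}
We work in the limit of short cycles, so that each site adds $H_c$ to $H$ and $L$ to the jump operators. The same terms can be generated without pulses. A short-lived level coupled to both atom pairs and stored molecules \cite{winkler} gives $L$, and a direct coupling \cite{thompson} gives $H_c$. Equation~(\ref{cascade}) is an instance of a cascaded quantum system \cite{gardiner}.

The rates are chosen so that, on the mean-field level, nothing is ever removed. This idea is borrowed from the capture of light pulses in a cavity \cite{cirac}. For a constant $\Omega>0$, define positive amplitudes $a(t)$, $b(t)$ and the rates by
\begin{equation}
\begin{gathered}
a^2=(\nu-1)e^{-2\Omega t},\qquad 2b^2=\nu-a^2,\\
\kappa=\Omega/a^2,\qquad \gamma=\Omega a^2/b^2 .
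\end{gathered}
\label{schedule}
\end{equation}
The sequence stops at $T=\ln(\nu-1)/(2\Omega)$, when $a=1$. By construction,
\begin{equation}
\sqrt\kappa\,a^2=\sqrt\gamma\,b,\quad \dot a=-\kappa a^3,\quad \dot b=ga^2-\tfrac12\gamma b .
\label{dark}
\end{equation}

Our main result is the following. Let $\nu\ge22$. Take any initial state with no molecules, finite moments of the atom number, $\av{\psi^\dagger\psi}=\nu$, and $|\av{\psi}|^2=\eta_0\nu$. Then, for every $\Omega$, every $J$, and every number of sites,
\begin{equation}
1-\eta\le\frac{4\ln\nu+6}{\nu}+16(1-\sqrt{\eta_0})+KnT .
\label{main}
\end{equation}
The collisions enter only through
\begin{equation}
K=\tilde K_{am}+\tfrac12\tilde K_{mm}+4|U_{aa}|,\quad
\tilde K_j=K_j+\frac{4U_j^2}{K_j}.
\end{equation}
An ideal BEC, described as a coherent state, has $\eta_0=1$. The second term in Eq.~(\ref{main}) shows that initial imperfections, such as a thermal fraction, cost at most a fixed factor, however far the conversion is driven.

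To prove Eq.~(\ref{main}), we count the particles that deviate from the mean fields, as is done in rigorous mean-field theory \cite{rodnianski}. Such counts usually grow exponentially in time. The key step is a choice of weights for which this does not happen. Equation~(\ref{master}) is invariant under $\psi\to e^{i\theta}\psi$, $\phi\to e^{2i\theta}\phi$, so we may take $\av{\psi}\ge0$ initially. Let $M=\psi^\dagger\psi+2\phi^\dagger\phi$. The total number $\sum_xM_x$ never increases, so all moments stay finite and $\av{M}\le\nu$. Put $\alpha=\psi-a$, $\beta=\phi-b$, and
\begin{equation}
D=8\|\alpha\|^2+4\|\beta\|^2+\Lambda,\qquad \Lambda=\nu-\av{M}.
\end{equation}
The number $\Lambda$ of lost atoms per site obeys
\begin{equation}
\dot\Lambda=2\|L\|^2+3K_{am}\|\psi\phi\|^2+2K_{mm}\|\phi^2\|^2 .
\label{loss}
\end{equation}

The kinetic energy does not change $D$, because it commutes with the sums of $\psi_x$, $\phi_x$, $\psi_x^\dagger\psi_x$, and $\phi_x^\dagger\phi_x$ over all sites. Since the jump operators contain only annihilation operators, the other terms of Eq.~(\ref{master}) give exactly
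\begin{equation}
\begin{aligned}
\partial_t\|\alpha\|^2&=2\re\av{\alpha^\dagger(F_\psi-\dot a)},\\
\partial_t\|\beta\|^2&=2\re\av{\beta^\dagger(F_\phi-\dot b)},
\end{aligned}
\end{equation}
where $F_X$ is the on-site part of $i[H,X]+\frac12\sum_A[A^\dagger,X]A$. With $w_j=K_j/2+iU_j$,
\begin{align}
F_\psi&=-(\kappa+iU_{aa})\psi^\dagger\psi^2-w_{am}\phi^\dagger\phi\psi,\label{Fpsi}\\
F_\phi&=g\psi^2-\tfrac12\gamma\phi-w_{am}\psi^\dagger\psi\phi-w_{mm}\phi^\dagger\phi^2 .
\end{align}
The dissociation term $g\psi^\dagger\phi$ has canceled between $H_c$ and $L$ in Eq.~(\ref{Fpsi}). In this sense the conversion is one-way. The contributions of the different processes to $\dot D$ add, and we treat them in turn.

For the conversion terms, Eq.~(\ref{dark}) gives $L=\sqrt\kappa(\psi^2-a^2)-\sqrt\gamma\,\beta$, and hence
\begin{align}
\partial_t\|\alpha\|^2&=-2\kappa\,\re\av{\alpha^\dagger(\psi^\dagger\psi^2-a^3)},\\
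\partial_t\|\beta\|^2&=\kappa\|\psi^2-a^2\|^2-\|L\|^2 .
\label{beta}
\end{align}
These expressions are normally ordered, so they can be combined as if $\alpha$ were a complex number. With $\alpha_1=\re\alpha$,
\begin{align*}
\re\alpha^*(|\psi|^2\psi-a^3)&=a^2(|\alpha|^2+2\alpha_1^2)+3a\alpha_1|\alpha|^2+|\alpha|^4,\\
|\psi^2-a^2|^2&=4a^2|\alpha|^2+4a\alpha_1|\alpha|^2+|\alpha|^4 .
\end{align*}
The second line minus four times the first equals $-2(|\psi|^2-a^2)^2-|\alpha|^4$. The normally ordered operator that corresponds to $(|\psi|^2-a^2)^2$ is $(\psi^\dagger\psi-a^2)^2-\psi^\dagger\psi$. With $\sigma=\|\psi^\dagger\psi-a^2\|$ and the first term of Eq.~(\ref{loss}), we obtain the identity
\begin{equation}
\dot D_{\rm conv}=8\kappa\av{\psi^\dagger\psi}-8\kappa\sigma^2-4\kappa\|\alpha^2\|^2-2\|L\|^2 .
\label{identity}
\end{equation}
The only positive term comes from a commutator, so it represents vacuum noise. It is at most $8\kappa(a^2+\sigma)$.

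The collision terms are bounded with the Cauchy-Schwarz inequality and by completing a square. Note that $\tilde K_j=4|w_j|^2/K_j$. Atom-molecule collisions contribute
\begin{align}
\dot D_{am}&=-9K_{am}\|\psi\phi\|^2+8\re w_{am}\av{(2a\phi+b\psi)^\dagger\psi\phi}\nonumber\\
&\le\tfrac49\tilde K_{am}\|2a\phi+b\psi\|^2\le\tilde K_{am}\nu^2,
\end{align}
because $\|2a\phi+b\psi\|^2\le(2a^2+b^2)\av{M}\le2\nu^2$. Molecule-molecule collisions contribute
\begin{align}
\dot D_{mm}&=-2K_{mm}\|\phi^2\|^2+8b\,\re w_{mm}\av{\phi^\dagger\phi^2}\nonumber\\
&\le2\tilde K_{mm}b^2\|\phi\|^2\le\tfrac12\tilde K_{mm}\nu^2 .
\end{align}
Atom-atom collisions contribute
\begin{equation}
\dot D_{aa}=16a\,\re iU_{aa}\av{\psi^\dagger\psi^2}\le16|U_{aa}|a\sqrt\nu\,(a^2+\sigma).
\end{equation}
Two terms linear in $\sigma$ have appeared. We combine each with half of $-8\kappa\sigma^2$ and maximize over $\sigma$. The result is
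\begin{align}
\dot D\le{}&8\Omega+4\kappa+16|U_{aa}|\sqrt\nu\,a^3+16U_{aa}^2\nu a^4/\Omega\nonumber\\
&+(\tilde K_{am}+\tfrac12\tilde K_{mm})\nu^2 .
\label{rate}
\end{align}

The right-hand side no longer depends on the state. Its first two terms integrate to at most $4\ln\nu+2$. The next two integrate to at most $\nu(16u/3+4u^2)$, where $u=|U_{aa}|n/\Omega$. Since $\ln21>3$, we have $4|U_{aa}|nT\ge6u$. If $u>1/6$, then $KnT>1$ and Eq.~(\ref{main}) is trivial. Otherwise $16u/3+4u^2\le6u$, so all collision terms together integrate to at most $\nu KnT$. The initial value satisfies
\begin{equation*}
D(0)\le8(\sqrt\nu-\sqrt{\nu-1})^2+16\nu(1-\sqrt{\eta_0})+2,
\end{equation*}
where the first term is below $0.1$. At time $T$ we have $a=1$, so $\|\psi\|^2\le(1+\|\alpha\|)^2\le\frac87+8\|\alpha\|^2$. Also $\|\phi\|^2-|\av{\phi}|^2\le\|\beta\|^2$. Therefore
\begin{equation*}
\nu(1-\eta)=\Lambda+\|\psi\|^2+2(\|\phi\|^2-|\av{\phi}|^2)\le D(T)+\tfrac87 .
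\end{equation*}
The constants add up to less than 6, which proves Eq.~(\ref{main}). The same bound holds at all times for the fraction of atoms outside the two condensates, because $\nu-|\av{\psi}|^2-2|\av{\phi}|^2\le D$.

The density dependence follows by balancing the terms in Eq.~(\ref{main}). In doing so, the grid must resolve the length $\xi=\sqrt{\hbar/(m\Omega)}$ on which pairs are created. We therefore fix a resolution $s=\xi/d\gg1$. The conversion rates that act on the atoms, $\kappa a^2=\Omega$ and $\kappa\le\Omega$, then lie below $\hbar/(md^2)$ by a factor of at least $s^2$. Define
\begin{equation}
\ell=mK/\hbar,\qquad z=s^6n\ell^3,
\end{equation}
so that $KnT\le\frac12z^{1/3}\nu^{2/3}\ln\nu$. Choose $\Omega$ such that $\nu=n\xi^3/s^3=z^{-1/5}$. For $\eta_0=1$ and $z\le22^{-5}$, Eq.~(\ref{main}) becomes
\begin{equation}
1-\eta\le z^{1/5}\,[\ln(1/z)+6].
\label{fifth}
\end{equation}
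Hence $\eta\to1$ as $n\ell^3\to0$, for any values of the collision coefficients. One may let $s\to\infty$ in the same limit, for example as $s=\ln[1/(n\ell^3)]$, which changes only the logarithmic factor. For this scheme, the question raised in Ref.~\cite{duerr} thus has a positive answer: the gain from a lower density outweighs the longer duration.

The bound is not uniform for $d\to0$ at fixed $\Omega$. The role of the short wavelengths can be checked in the Bogoliubov approximation, where no grid is needed. Without collisions, Eq.~(\ref{Fpsi}) describes a gas with pure two-body loss \cite{liu}. The moments $N_k=\av{\alpha_k^\dagger\alpha_k}$ and $\mu_k=\av{\alpha_k\alpha_{-k}}$ of plane waves with $\omega_k=\hbar k^2/(2m)$ obey
\begin{equation}
\begin{aligned}
\dot N_k&=-4\Omega N_k-2\Omega\,\re\mu_k,\\
\dot\mu_k&=-(4\Omega+2i\omega_k)\mu_k-\Omega(2N_k+1).
\end{aligned}
\end{equation}
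They relax to $N_k=\Omega^2/(6\Omega^2+2\omega_k^2)$, which corresponds to a noncondensate density $n'=(4\pi\,3^{1/4}\xi^3)^{-1}$. To this order, Eq.~(\ref{identity}) shows that $\|\beta\|^2+\int\|L\|^2dt$ then grows at the rate $4\Omega n'd^3$. For $\Omega T\gg1$, noncondensed and discarded molecules thus account for a fraction $8\Omega Tn'/n\approx0.24\ln\nu/(n\xi^3)$. This has the same form as the leading term of Eq.~(\ref{main}), with a smaller prefactor. Modes with $k>1/d$ make a relative contribution of order $1/s$.

We now show that the exponent in Eq.~(\ref{fifth}) is not an artifact of the scheme. Consider any sequence that starts from a uniform coherent state of atoms with $\nu\ge1$. Besides the kinetic energy, allow arbitrary time-dependent on-site Hamiltonians that conserve $M_x$, and on-site jump operators that each lower $M_x$ by a definite amount, the same on all sites. This includes field ramps, shaped pulses, and Eq.~(\ref{cascade}). Suppose that $\eta\ge1-\epsilon$, and that the gas stays condensed in the sense that $|\av{\psi}|^2+2|\av{\phi}|^2\ge(1-\epsilon)\nu$ at all times. If $r\ge d$ and the system is at least $12r$ wide, then
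\begin{equation}
\epsilon\ge\frac{c}{nr^3}=\frac{c}{n}\Big(\frac{m}{\hbar T}\Big)^{3/2},
\label{limit}
\end{equation}
where $c>0$ is a numerical constant. Without collisions, Eq.~(\ref{main}) attains this speed limit up to a factor of order $s^3(\ln\nu)^{5/2}$.

The reason for Eq.~(\ref{limit}) is that $M$ has twice as large a variance in a coherent state of molecules as in a coherent state of atoms. In a single isolated well, the maximal molecular mean field was found by M{\o}lmer \cite{molmer}. In an extended gas, the missing fluctuations can be supplied by transport, but only over distances of order $r$.

For the proof, let $R=\lceil4r/d\rceil\ge4$ and $q=\epsilon\nu R^3$. Since $\nu R^3\le125\,nr^3$, it suffices to bound $q$ from below, and we may assume $q\le1$. Define
\begin{equation}
W=\exp\Big(i\sum_x\theta_xM_x\Big),\quad
\theta_x=\theta_0\prod_{j=1}^3\cos^2\frac{\pi x_j}{2R}
\end{equation}
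for $|x_j|\le R$, and $\theta_x=0$ elsewhere. The choice $\theta_0=[\nu(3R/4)^3]^{-1/2}$ gives $\nu\sum_x\theta_x^2=1$, $\theta_0^2\le1/27$, and $\theta_0\le1/R$. Fewer than $8R^3$ sites have $\theta_x\ne0$. Initially,
\begin{equation}
|\av{W}|=e^{-\nu\sum_x(1-\cos\theta_x)}\ge e^{-1/2}>0.6 .
\label{Wini}
\end{equation}

At time $T$, compare the state on these sites with the coherent state that has the same mean fields. In the latter, $|\av{W}|\le\exp(-2|\av{\phi}|^2\sum_x\sin^2\theta_x)<0.4$, because $\epsilon\le1/64$ and $\sin^2\theta_x\ge\frac{80}{81}\theta_x^2$. The true state contains on average at most $\epsilon\nu$ quanta per site on top of this coherent state. The probability of finding none on these sites is thus at least $1-8q$, so the two states differ by at most $2\sqrt{8q}$ in trace norm. Hence
\begin{equation}
|\av{W}|\le0.4+2\sqrt{8q}\qquad\text{at }t=T.
\label{Wfin}
\end{equation}

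It remains to bound the change of $\av{W}$. The on-site Hamiltonians commute with $W$. A jump operator $A$ that lowers $M_x$ by $j$ contributes $(e^{-ij\theta_x}-1)\av{A^\dagger AW}$ to $\partial_t\av{W}$. This is at most $j\theta_x\av{A^\dagger A}$ in modulus, since $A^\dagger A$ commutes with $W$. At most $\epsilon\nu$ atoms are lost per site, so all jumps together change $\av{W}$ by at most $8q\theta_0$. For the atomic kinetic energy, put $h_x=e^{i\theta_x}$ and use
\begin{equation}
[\psi_x^\dagger\psi_y,W]=(h_y-h_x)\,\psi_x^\dagger W\psi_y,
\end{equation}
summed over ordered pairs of neighbors. Split $\psi$ into its mean, of modulus at most $\sqrt\nu$, and a fluctuation of norm at most $\sqrt{\epsilon\nu}$. The term without fluctuations cancels by antisymmetry. In the linear terms, the sum over neighbors gives the lattice Laplacian of $h$, which is $O(\theta_0/R^2)$. In the quadratic term, $h_y-h_x=O(\theta_0/R)$. The sums run over $O(R^3)$ sites, so the contribution to $\partial_t\av{W}$ is
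\begin{equation}
J\,O(\nu\sqrt\epsilon\,\theta_0R+\epsilon\nu\theta_0R^2)=J\,O(\sqrt q/R^2).
\end{equation}
The same holds for the molecules, with $h_x^2$ in place of $h_x$. Since $JT\le R^2/32$, the total change of $\av{W}$ is $O(\sqrt q)$, with a purely numerical constant. Comparison with Eqs.~(\ref{Wini}) and (\ref{Wfin}) bounds $q$ from below and proves Eq.~(\ref{limit}).

Suppose in addition that $\nu\ge8$ and that the molecular BEC holds at least half of the atoms for at least half of the time. From $\|\phi^2\|^2\ge\|\phi\|^2(\|\phi\|^2-1)$, the collisional loss gives $\epsilon\ge K_{mm}nT/32$. Multiplying the $3/5$ power of this inequality by the $2/5$ power of Eq.~(\ref{limit}) eliminates $T$:
\begin{equation}
\epsilon\ge c'\,[n(mK_{mm}/\hbar)^3]^{1/5},
\end{equation}
with a numerical constant $c'>0$. The sequence (\ref{schedule}) meets all these conditions for small $z$ in a large system. Its exponent $1/5$ is therefore optimal in this class.

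For comparison, consider a direct resonant pulse, that is, $H_c$ with any $g(t)\ge0$ and without $L$. Such a pulse is time-optimal in two-mode mean-field theory, where it leaves an exponentially small atom fraction $\sech^2\tau$, with $\tau=\sqrt{\nu/2}\int g\,dt$ \cite{zhu}. We add fluctuations in the Bogoliubov approximation, without collisions. For each standing wave, $\alpha$ and $\chi=\sqrt2\,\beta$ obey
\begin{equation}
\begin{aligned}
\dot\alpha&=-i\omega_k\alpha-\dot\tau\,(\alpha^\dagger\tanh\tau+\chi\,\sech\,\tau),\\
\dot\chi&=-\tfrac i2\omega_k\chi+2\dot\tau\,\alpha\,\sech\,\tau .
\end{aligned}
\end{equation}
For $\omega_k=0$, the coefficient that links the final ${\rm Im}\,\alpha$ to the initial ${\rm Im}\,\chi$ is $-\frac12(\sinh\tau+\tau\,\sech\,\tau)$, as known from optical frequency doubling \cite{ou}. For any $\omega_k$, the solutions satisfy $\partial_t\ln(|\alpha|^2+|\chi|^2)\le(1+\tanh\tau)\dot\tau\le2\dot\tau$. By Duhamel's formula, the kinetic terms therefore change the coefficient by at most $\omega_kTe^\tau$.

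For $\omega_kT\le1/8$ and $\tau\ge3$, the modulus of the coefficient thus exceeds $e^\tau/9$. The initial variance of ${\rm Im}\,\chi$ is $1/2$, so $N_k\ge e^{2\tau}/162-1/2$. These modes have a density $1/(48\pi^2r^3)$. Adding their population to $\sech^2\tau$ and minimizing over $\tau$ leaves an atom fraction of at least order $(nr^3)^{-1/2}$. This is the square root of what the one-way scheme achieves, up to logarithms. With a collisional loss of order $KnT$, the best duration gives only $(n\ell^3)^{1/7}$.

The advantage established here is asymptotic, and the constants in Eq.~(\ref{fifth}) are conservative. The measured loss coefficients of $^{87}$Rb$_2$ \cite{syassen} imply that $\ell$ is at least about $0.5~\mu$m. At the densities of Ref.~\cite{duerr}, the bound then gives no information, and much more stable molecules would be needed to profit from the scheme. The results are statements about Eq.~(\ref{master}), which omits field noise, trapping potentials, three-body recombination, and a finite cycle time. No experiment or simulation is reported.

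In conclusion, inelastic collisions and quantum fluctuations set no ceiling below unity on the conversion of a bulk BEC in this model. Discarding a small part of the molecules makes the conversion one-way and prevents the amplification of noise. The missing fraction then vanishes as $(n\ell^3)^{1/5}$, up to logarithms, and a speed limit shows that this exponent is optimal under the conditions stated above. It remains open whether sequences that strongly deplete the condensates at intermediate times, or that begin with a long preparation of squeezed atoms, can do better.

\end{document}
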